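# Chaos at all high energies and absence of hidden invariants in the single wave model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the self-consistent dynamics of $N\ge2$ particles and one wave is nonintegrable and chaotic. For every $N\ge2$ and every total momentum $P$, all levels of sufficiently high energy $H$ carry a Smale horseshoe. In natural units, the threshold does not depend on $N$. For two particles and large $P$, we also obtain horseshoes at moderate positive energies. For every $N\ge2$, energy and momentum are the only independent real-analytic constants of motion. Nevertheless, at fixed $N$ and $P$, the chaotic trajectories occupy a fraction of the energy level that vanishes as $H\to\infty$.

> A wave that accelerates particles is itself modified by them. With one particle, this feedback can be solved exactly. With two, simulations show chaos at selected values of energy and momentum. Here we establish chaos analytically, over unbounded ranges of both quantities and for any number of particles from two upward. The mechanism involves a slow bunch of particles near the crest of the wave potential and a fast bunch that shakes the wave. The shaking is barely visible in real time, but becomes large near a complex singularity of the slow motion, where it can be computed.

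## I. INTRODUCTION

The exchange of momentum between a wave and nearly resonant particles governs the beam-plasma instability and the gain of free-electron lasers. When one mode dominates, this exchange is described by the single wave model (SWM) [1,2], in which $N$ particles are coupled to one harmonic oscillator.

The case $N=1$ is solved by elliptic functions [3], and it describes the macroparticle formed when the instability saturates [4]. Two macroparticles, with a different coupling, were considered by del-Castillo-Negrete and Firpo [5]. The work closest to ours is that of Gomes, de Sousa, Viana, Caldas and Elskens [6]. They classified the equilibria for $N=2$ and found chaos in numerical Poincaré sections at $P=2$, strongest for $H>P^2/4$. They also pointed to the Melnikov integral as a route to nonintegrability, without carrying out the calculation. One particle in two waves was later explored numerically in Ref. [7]. To our knowledge, neither chaos nor nonintegrability has been proved for the SWM.

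At high energy, the usual Melnikov argument fails, because the forcing is fast and the Melnikov integral is exponentially small. Following an idea of Lazutkin, such problems are treated by continuing the invariant manifolds toward a complex singularity of the separatrix [8–10]. The theorems of Refs. [8–10] concern a prescribed forcing. In the SWM the forcing reacts to the particles, and this reaction changes the singularity itself. We keep Lazutkin's idea and use it in a direct argument by contradiction.

In the present work, we prove the following results, in the units of Eq. (3) below. We write $\hat P=P/N^{4/3}$ and $\hat H=H/N^{5/3}$.

**(A)** For every $N\ge2$ and every $P$, the reduced model is not Liouville integrable with meromorphic integrals. For $N=2$, no complex energy level admits a nonconstant meromorphic integral, except possibly on the curves
$$\hat P=v+\frac1{2v^2},\qquad \hat H=\frac{v^2}2+\frac1v,\qquad v\in\mathbb R\setminus\{0\}.\tag{1}$$

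**(B)** Let $N=2$ and let $E$ be a compact subset of $(0,2)\cup(2,\infty)$. For $P$ large enough, every level with $H/\sqrt{2P}\in E$ carries a horseshoe.

**(C)** For each $\delta\in(0,1)$ there is a constant $K$ with the following property. If $N=n_1+n_2$ with $\delta\le n_1/n_2\le1/\delta$, then every level with
$$P+\sqrt{2n_2H}\ge\Big(\frac32+\delta\Big)n_1^{4/3},\qquad H\ge Kn_2\sqrt{n_2^{4/3}+|P|}\tag{2}$$
carries a horseshoe, and hence has positive topological entropy.

**(D)** For fixed $N\ge2$ and $P$, the fraction of the level filled by invariant tori tends to one as $H\to\infty$.

**(E)** For every $N\ge2$, each real-analytic constant of motion on phase space is functionally dependent on $H$ and $P$.

The main results are (C) and (E). Taking $n_1=\lfloor N/2\rfloor$ and $\delta=1/2$ in (C) gives chaos for all $\hat H$ above a threshold that depends on $\hat P$ only. The number $3/2$ in (2) is the momentum of the saddle-center bifurcation of the one-particle model [6].

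Section II introduces the model. Section III treats a single bunch and proves (A). Section IV sets up the two-bunch problem, and Sec. V proves (B), (C) and (D). Section VI proves (E), and Sec. VII gathers our conclusions.

## II. THE SINGLE WAVE HAMILTONIAN

In the frame of the wave, with phasor $Z=X+iY=\sqrt{2I}\,e^{-i\theta}$, the conserved energy and momentum are
$$H=\sum_{r=1}^N\Big[\frac{p_r^2}2-\operatorname{Re}(Ze^{ix_r})\Big],\qquad P=\sum_{r=1}^Np_r+\frac{|Z|^2}2,\tag{3}$$
and the motion obeys
$$\dot x_r=p_r,\qquad \dot p_r=-\operatorname{Im}(Ze^{ix_r}),\qquad \dot Z=i\sum_re^{-ix_r}.\tag{4}$$
The translations $x_r\to x_r+c$, $Z\to Ze^{-ic}$ act freely. A *level* is a set of constant $(P,H)$ taken modulo translations. Levels are compact.

Particles with equal positions and velocities stay together, and we call such a group a *bunch*. Each partition into bunches defines an invariant submanifold. If a bunch at position $x$ is divided in two, the separation $\xi$ obeys, to first order,
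$$\ddot\xi+a(t)\,\xi=0,\qquad a=\operatorname{Re}(Ze^{ix}).\tag{5}$$
At this order, the separation affects neither the center of mass of the bunch nor the other variables.

For two bunches the level is three-dimensional, and the return maps are analytic and area-preserving. We use two classical facts about such maps.

1. If the stable and unstable curves of a hyperbolic fixed point cross at an isolated point, even tangentially, then there are transverse homoclinic points nearby [11].
2. A transverse homoclinic point yields a horseshoe, and forces every analytic integral to be constant [12].

For $N>2$, our horseshoes lie in a two-bunch submanifold.

## III. THE SINGLE WAVE WITH ONE BUNCH

### A. Transverse perturbations

Let all particles coincide. Measure time in units of $N^{-1/3}$ and $Z$ in units of $N^{2/3}$. The bunch then follows the one-particle dynamics [3,6],
$$\dot p^2=G(p)=2(\hat P-p)-\Big(\frac{p^2}2-\hat H\Big)^2,\qquad \ddot p=-1+\hat Hp-\frac{p^3}2 .\tag{6}$$
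The normal variational equation consists of $N-1$ copies of (5), with $a=p^2/2-\hat H$.

A real multiple root $v$ of $G$ occurs exactly on the curves (1). A nonreal multiple root would make $-G$ a perfect square, which is impossible because $G$ has a linear term and no cubic term. Off the curves (1), $p(t)$ is therefore an elliptic function with two simple poles.

Place one pole at $t=0$. Equation (6) gives, with $c^2=-4$,
$$p=\frac ct-\frac{c\hat H}6t+\frac{t^2}4+\dots,\qquad -a=\frac2{t^2}+\frac{\hat H}3-\frac c4t+\dots\tag{7}$$
The exponents of (5) at the pole are $-1$ and $2$. For a series $\xi=t^{-1}\sum_{j\ge0} b_jt^j$ with $b_0=1$, the first three equations are
$$j(j-3)\,b_j=\frac{\hat H}3b_{j-2}-\frac c4b_{j-3},\qquad j=1,2,3.$$
They give $b_1=0$ and, for $j=3$, the contradiction $c=0$. A logarithm is thus present. The monodromy around each pole is a nontrivial unipotent matrix, whose only invariant line is spanned by the solution $\xi\sim t^2$.

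### B. Nonintegrability for every momentum

Suppose that a solution $\xi\not\equiv0$ spans a line invariant under the whole monodromy group of the punctured elliptic curve. Then $\xi$ has a double zero at both poles of $p$. Hence $\dot\xi/\xi$ is an elliptic function that has poles, all with positive residues. This is impossible, since the residues of an elliptic function sum to zero.

The group therefore contains two unipotent matrices with different invariant lines, and its Zariski closure is $SL_2(\mathbb C)$. This use of logarithms together with irreducibility is standard; see, e.g., Ref. [13].

By the Morales–Ramis theorem [14], meromorphic Liouville integrability near the complex orbit requires the Galois group of the normal variational equation to have an abelian identity component. Here that group is $SL_2(\mathbb C)$.

For $N=2$, Ziglin's lemma [15] turns a nonconstant meromorphic integral on the level, defined near the orbit, into a nonconstant rational invariant of the monodromy group. There is none, because $SL_2(\mathbb C)$ is transitive on $\mathbb C^2\setminus\{0\}$. This proves (A).

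For $N=P=2$, the curves (1) contain only the ground state. Result (A) thus covers every higher energy at the momentum simulated in Ref. [6].

## IV. THE SINGLE WAVE AND TWO BUNCHES

### A. Scaled variables

Consider bunches of $n_1$ and $n_2$ particles at $x_1$ and $x_2$. Put $Z=\omega^2z$, measure time in units of $1/\omega$, and define
$$\alpha=n_1/\omega^3,\quad\beta=n_2/\omega^3,\quad\mu=n_1/n_2,$$
$$p=\dot x_1,\quad q=\dot x_2,\quad W=ze^{ix_1},\quad V=ze^{ix_2}.$$
We shall need complex solutions, so we treat the conjugate $\tilde W$ of $W$ as an independent variable and set $\tilde V=W\tilde W/V$. For $W,V\neq0$, Eqs. (4) become
$$\begin{aligned}\dot p&=\tfrac i2(W-\tilde W),&\dot q&=\tfrac i2(V-\tilde V),\\ \dot W&=i(pW+\alpha+\beta W/V),&\dot V&=i(qV+\beta+\alpha V/W),\\ \dot{\tilde W}&=-i(p\tilde W+\alpha+\beta V/W).\end{aligned}\tag{8}$$

Given $(P,H)$ satisfying (2), we choose $\omega$ and a frequency $\nu>0$ by
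$$P+\sqrt{2n_2H}=\omega^4\big(\tfrac12+\alpha^2\big)=n_1^{4/3}\big(\tfrac12\alpha^{-4/3}+\alpha^{2/3}\big),\qquad H=\tfrac12n_2\omega^2\nu^2.\tag{9}$$
The last bracket decreases from $\infty$ to $3/2$ on $0<\alpha\le1$. The first inequality in (2) therefore gives a solution $\alpha\le\alpha_0(\delta)<1$. The second gives
$$\nu^{-4}\le\frac{n_2^2\,(|P|+\sqrt{2n_2H})}{2H^2}\le K^{-2}+K^{-3/2}.$$
It is thus enough to study $\nu\to\infty$. All estimates in this limit are uniform for $0<\alpha\le\alpha_0$ and $0<\beta,\mu\le1/\delta$.

Let $h=(p^2-W-\tilde W)/2$ be the energy per particle of the first bunch. The level is given by
$$W\tilde W=1+2\alpha^2-2\alpha p-2\beta(q+\nu),\qquad q^2-\nu^2=V+\tilde V-2\mu h,\tag{10}$$
and (8) implies
$$\dot h=\frac\beta{2i}\Big(\frac WV-\frac VW\Big).\tag{11}$$
We work on the branch $q\approx-\nu$, where the second bunch runs backward rapidly.

### B. Fixed point and separatrix

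For $\beta=0$, the first bunch has a saddle at $p=\alpha$, $W=\tilde W=-1$. Its energy is $h=1+\alpha^2/2$ and its exponents are $\pm\lambda$, with $\lambda=\sqrt{1-\alpha^2}$. Substitution in (8) shows that the lower separatrix $\Gamma(\tau)=(p_0,W_0,\tilde W_0)$ is
$$p_0=-\alpha-u-\frac1u,\qquad W_0=\frac{1+2\alpha u}{u^2},\qquad\tilde W_0=u^2+2\alpha u,\tag{12}$$
where, writing $\alpha=\sin\phi$,
$$\frac{du}{d\tau}=\frac i2(u^2+2\alpha u+1),\qquad u=-\alpha+\lambda\tan\Big(\frac\pi4+\frac\phi2+\frac{i\lambda\tau}2\Big).\tag{13}$$
For real $\tau$ we have $|u|=1$ and $|W_0|\ge1$.

Let $\sigma_*=(\pi/2-\phi)/\lambda$. For $0\le\operatorname{Im}\tau\le\sigma_*$, the argument of the tangent has real part in $[\phi,\pi/4+\phi/2]$. Hence $u$ is bounded, its real values lie in $[0,1]$, and its only zero is at $i\sigma_*$. Also, $|1+2\alpha u|\to1$ as $\operatorname{Re}\tau\to\pm\infty$.

It follows that, on a slightly wider strip $-b\le\operatorname{Im}\tau\le\sigma_*+b$, both $1+2\alpha u$ and its inverse are bounded. The only singularity of $\Gamma$ there is the pole $i\sigma_*$, near which
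$$2i/p_0=(\tau-i\sigma_*)+O(|\tau-i\sigma_*|^2).\tag{14}$$

### C. Averaging over the fast bunch

*Away from the pole.* Consider a complex solution on the level (10), over a bounded interval of real time. As long as $p$, $W^{\pm1}$, $\tilde W$, $V^{\pm1}$ and $q+\nu$ are bounded, Eqs. (10) and (8) give
$$q+\nu=O(1/\nu),\qquad V^{\pm1}=\pm\frac i\nu\frac{d}{dt}V^{\pm1}+O(1/\nu).$$
After integration by parts, the time integrals of $W/V$, $V/W$ and $1/V$ are $O(1/\nu)$. Gronwall's inequality then compares $(p,W,\tilde W)$ with a solution for $\beta=0$. To control $|V|$, we compare the real parts of
$$\frac{d}{dt}\log V=iq+\frac{i\beta}V+\frac{i\alpha}W,\qquad\frac d{d\tau}\log(1+2\alpha u)=i\alpha+\frac{i\alpha}{W_0}.$$

These estimates keep the solution within the assumed bounds, and give the following *averaging estimate*. Take a horizontal segment of bounded length in the strip, at a fixed distance from $i\sigma_*$. Suppose a solution is within $o(1)$ of $\Gamma$ at one end, with $q+\nu$ and $V^{\pm1}$ bounded. Then, along the whole segment,
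$$(p,W,\tilde W)=\Gamma+o(1),\qquad q+\nu=O(1/\nu),\qquad\frac{|V|}{|1+2\alpha u|}=\text{const}+o(1).\tag{15}$$

*Near the saddle and the real separatrix.* Write $W=Ae^{iy}$, $\tilde W=Ae^{-iy}$ and $W/V=e^{i\chi}$. Equations (10) determine $q=-\nu+O(1/\nu)$ and $A=\sqrt{1+2\alpha^2-2\alpha p}+O(1/\nu)$ as holomorphic functions of $(y,p,\chi)$. The motion obeys
$$\dot y=p+\frac{\alpha\cos y+\beta\cos(y-\chi)}A,\qquad\dot p=-A\sin y,\qquad\dot\chi=p-q.\tag{16}$$
With $\chi/\nu$ as time, this is the $\beta=0$ system, plus a rapidly oscillating term of zero mean, plus $O(1/\nu)$. One averaging step removes the oscillating term, up to a holomorphic remainder $O(1/\nu)$.

By the stable manifold theorem [16], there is a hyperbolic periodic orbit within $O(1/\nu)$ of the saddle, with exponents tending to $\pm\lambda$. We call it the *crest orbit*. Its local unstable and stable manifolds $\mathcal U$ and $\mathcal S$ are graphs $y=y^{u}(p,\chi)$ and $y=y^s(p,\chi)$, which converge to the local separatrices.

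The usual contraction proof applies on each line $\operatorname{Im}\chi=\text{const}$. The graphs are therefore holomorphic for $|p-\alpha|<r_0$ and $|\operatorname{Im}\chi|<L$, where $r_0$ depends only on $\delta$ and $L$ is any fixed number. Their orbits approach the crest orbit at a uniform exponential rate.

Equation (11) now reads $\dot h=\beta\sin\chi$. Along the crest orbit, $h$ thus equals a constant $h_c$ up to $O(\beta/\nu)$. For an orbit in $\mathcal U$ or $\mathcal S$, the derivative of $h$ with respect to $\chi/\nu$ differs from that on the crest orbit by $\beta$ times an exponentially decaying function. Integration gives
$$h=h_c+O(\beta)\quad\text{on }\mathcal U\text{ and on }\mathcal S.\tag{17}$$

## V. CHAOTIC AND REGULAR TRAJECTORIES

### A. Separatrix chaos for $H$ of order $\sqrt P$

In this subsection only, we take $N=2$ and $\omega^4=2P$. Then $\alpha=\beta=\varepsilon=(2P)^{-3/4}$ and, with $y_r=x_r-\theta$,
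$$\frac H{\sqrt{2P}}=\frac{p^2+q^2}2-\sqrt{1-2\varepsilon(p+q)}\,(\cos y_1+\cos y_2).$$
At $\varepsilon=0$ we have two pendula. Put the first on the separatrix (12), with $\alpha=0$. The second has energy $H/\sqrt{2P}-1\in(-1,1)\cup(1,\infty)$, so it librates or rotates with some frequency $\Omega>0$. We choose $y_2(0)=0$, and we take the backward direction if it rotates.

The periodic orbit $y_1=\pi$ is hyperbolic and persists for small $\varepsilon$. Since $\dot h=\varepsilon\sin(y_1-y_2)$, Melnikov's formula [16] shows that the values of $h$ on its two manifolds differ, at $y_1=0$, by $\varepsilon\mathcal M(t_0)+O(\varepsilon^2)$. Here
$$\mathcal M(t_0)=\operatorname{Im}\int_{-\infty}^\infty\big(1+e^{iy_1(t)}\big)e^{-iy_2(t+t_0)}dt .$$
From (12), $1+e^{iy_1}=2\operatorname{sech}^2t-2i\operatorname{sech}t\tanh t$, whose Fourier transform is
$$B(\kappa)=\int_{-\infty}^\infty(1+e^{iy_1})e^{i\kappa t}dt=\frac{4\pi\kappa\,e^{\pi\kappa/2}}{\sinh\pi\kappa}.$$
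Expand $e^{-iy_2(t)}=\sum_jc_je^{ij\Omega t}$. The $c_j$ are real because $y_2$ is odd, and
$$\mathcal M(t_0)=\sum_{j\ge1}\big[c_jB(j\Omega)-c_{-j}B(-j\Omega)\big]\sin j\Omega t_0 .$$

If $\mathcal M\equiv0$, then $c_{-j}=e^{\pi j\Omega}c_j$ for all $j\ge1$. As $y_2$ is not constant, this implies $\sum_jjc_j^2<0$. But this sum is the winding number of $e^{-iy_2}$, which is $0$ for libration and $1$ for backward rotation.

Thus $\mathcal M$ is odd and nonzero, and it takes both signs. For small $\varepsilon$, uniformly on the compact set $E$, the analytic distance between the manifolds also takes both signs. The manifolds cross at an isolated orbit, which proves (B).

### B. Chaos at every high energy

We return to the scaling (9). System (16) is reversible under $(y,\chi,t)\to(-y,-\chi,-t)$, and $\Gamma$ crosses $y=0$ transversally at $\tau=0$. On the section $\chi=0$, averaging shows that the unstable curve of the crest orbit is $C^1$-close to $\Gamma$. Near $y=0$ it is therefore an analytic graph $p=g(y)$, and by reversibility the stable curve is $p=g(-y)$.

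If $g$ is not even, the odd analytic function $g(y)-g(-y)$ has an isolated zero at $y=0$ and changes sign there. This gives a horseshoe. We therefore assume that $g$ is even, and derive a contradiction for large $\nu$.

*Complex homoclinic orbits.* Fix $T$ so large that, for $|\operatorname{Re}\tau|\ge T-1$, the point $\Gamma(\tau)$ lies on the local separatrices with $|p_0-\alpha|<r_0/2$ and $p_0'\ne0$. Let $\Phi$ be the flow over time $2T$, and consider on $\mathcal U$ the function
$$\Delta=(y-y^s)\circ\Phi .$$
It is holomorphic near the real annulus $\{p=p_0(\tau),\ |\tau+T|\le1\}$. Since $g$ is even, $\Delta$ vanishes on an open part of this annulus. Hence it vanishes identically, and so does any analytic continuation of it.

Fix a small $\rho$ with $0<\rho<b/2$. For $0\le\sigma\le\sigma_*+\rho$, let $\gamma_\sigma$ be the solution that starts at $t=-T$ from the point of $\mathcal U$ with $\chi=0$ and $p=p_0(-T+i\sigma)$. Time $t$ remains real.

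By (15), $\gamma_\sigma$ follows $\Gamma(t+i\sigma)$ up to $t=-\rho$, with $|V|^{\pm1}\le M$ for some $M$ depending only on $\delta$. If $\sigma\le\sigma_*-\rho$, this holds up to $t=T$. For $L$ large enough in terms of $M$, the function $\Delta$ then continues along these initial points, and $\gamma_\sigma(T)\in\mathcal S$.

We now let the orbit approach the pole. Below, $C$ denotes constants depending only on $\delta$. We fix $L$ first, then a large constant $C_1$, then $\rho$ small in terms of $C_1$, and finally we take $\nu$ large.

*Admissible orbits.* Put $s=2i/p$. Equations (8) and the definition of $h$ give the exact relations
$$\dot s=1+\tfrac12s^2(h+\tilde W),\qquad W=-4s^{-2}-2h-\tilde W.\tag{18}$$
For $|\sigma-\sigma_*|\le\rho$, consider on $|t|\le\rho$ the bounds
$$\begin{gathered}|s-t-i(\sigma-\sigma_*)|\le\rho/4,\qquad|hs|\le C_1,\qquad|\tilde W|\le1,\\ |q+\nu|\le C_1,\qquad|V|^{\pm1}\le2M.\end{gathered}\tag{19}$$
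They imply
$$|s|\le2\rho,\qquad|\dot s-1|\le C_1|s|\le\tfrac1{10},\qquad3\le|Ws^2|\le5 .$$
So $\operatorname{Re}s$ vanishes at exactly one time $t_0$, and $|t_0|\le\rho/4$. Write $s(t_0)=-id$ and $\zeta=t-t_0-id$. Then
$$|s-\zeta|\le|\zeta|/10,\qquad|d-(\sigma_*-\sigma)|\le\rho/4.\tag{20}$$

We call $\sigma$ *admissible* if $\gamma_\sigma$ exists on $[-T,T]$ and the following hold.

1. The bounds (19) are satisfied.
2. The endpoint $\gamma_\sigma(T)$ lies in $\mathcal S$, with $|\operatorname{Im}\chi|\le L-1$ and $p=p_0(T+i\sigma+w)$ for some $|w|\le\rho/2$.
3. The distance $d$ is at least $1/\nu$.

By (14) and (15), the value $\sigma_*-\rho$ is admissible.

*The bounds in conditions 1 and 2 are strict.* Let $\sigma$ be admissible. Condition 2 allows us to apply (15) backward from $t=T$, so the orbit follows $\Gamma(t+i\sigma+w)$ on $[\rho,T]$. In particular, $|h|\le2$ at both $t=-\rho$ and $t=\rho$.

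Between these times, (11) gives $|\dot h|\le C|\zeta|^{-2}$. Integrating from $-\rho$ when $t\le t_0$, and from $\rho$ when $t\ge t_0$, we obtain
$$|h|\le2+C\int_{|t-t_0|}^\infty\frac{dx}{x^2+d^2}\le\frac C{|s|}.$$

For small $\rho$, the first relation in (10) gives $|W\tilde W|\le5/|s|$. Hence $|\tilde W|\le2|s|<1$ and $|\tilde V|\le C/|s|$. The second relation and condition 3 then give
$$|q^2-\nu^2|\le C/|s|\le C\nu .$$
Since $|q-\nu|\ge\nu$, it follows that $|q+\nu|\le C$. We choose $C_1$ larger than the constants just found for $|hs|$ and $|q+\nu|$.

Next, (8) gives
$$\Big|\frac d{dt}\log V+i\nu\Big|\le C.\tag{21}$$
For small $\rho$, the modulus of $V$ thus changes by a factor less than $2$ on $[-\rho,\rho]$, and $|V|^{\pm1}<2M$. By (15), $|V(T)|^{\pm1}\le C$. This gives $|\operatorname{Im}\chi(T)|<L-1$, provided $L$ was chosen large enough.

Finally, integrating $\dot s$ from $-\rho$ and using (14), we find
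$$s(t)=t+i(\sigma-\sigma_*)+O(C_1\rho^2)+o(1).$$
Comparison with $\Gamma(\rho+i\sigma+w)$ at $t=\rho$ gives $w=O(C_1\rho^2)+o(1)$. So the two remaining bounds are strict as well.

*Reaching the distance $1/\nu$.* For fixed parameters, admissible orbits stay in a compact set on which $W,V\ne0$. Admissibility is therefore a closed condition. Let $[\sigma_*-\rho,\sigma_1]$ be the maximal interval of admissible values. By (20), $\sigma_1\le\sigma_*+\rho/4$.

Suppose that $d>1/\nu$ at $\sigma_1$. Then all the inequalities are strict and persist slightly beyond $\sigma_1$. The endpoint also remains in $\mathcal S$, because $\Delta$ continues analytically along the whole path of initial points. This contradicts maximality, so $d=1/\nu$ at $\sigma_1$.

*Energy exchanged near the pole.* On the orbit $\gamma_{\sigma_1}$, Eqs. (18), (19) and (21) give, for $|t|\le\rho$,
$$s=\zeta+O(|\zeta|^2),\qquad W=-\frac4{\zeta^2}+O\Big(\frac1{|\zeta|}\Big),\qquad\frac1V=\frac{e^{i\nu(t-t_0)}}{V(t_0)}\big[1+O(|\zeta|)\big].$$
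Equation (11) becomes
$$\dot h=\frac{2i\beta}{V(t_0)}\frac{e^{i\nu(t-t_0)}}{\zeta^2}+O\Big(\frac\beta{|\zeta|}\Big).$$
By residues,
$$\int_{-\infty}^{\infty}\frac{e^{i\nu x}\,dx}{(x-i/\nu)^{2}}=-\frac{2\pi\nu}{e},$$
and the tails $|x|\ge3\rho/4$ contribute $O(1)$. Therefore
$$h(\rho)-h(-\rho)=-\frac{4\pi i\,\beta\nu}{e\,V(t_0)}+O(\beta\log\nu).\tag{22}$$

On the other hand, the orbit starts in $\mathcal U$ and ends in $\mathcal S$, and $\dot h=O(\beta)$ for $\rho\le|t|\le T$. By (17), the left side of (22) is $O(\beta)$. Dividing by $\beta$ and using $|V(t_0)|\le2M$, we get $\nu=O(\log\nu)$.

This fails once $\nu$ exceeds a constant depending only on $\delta$. Hence $g$ is not even, and (C) is proved.

### C. Prevalence of regular motion as $H\to\infty$

Fix $N\ge2$ and $P$. In the original units, put $p_r=\sqrt{2H}\,k_r$. The level becomes the surface
$$\frac{|k|^2}2-(2H)^{-3/4}\sqrt{2\Big(\frac P{\sqrt{2H}}-\sum_rk_r\Big)}\ \sum_r\cos y_r=\frac12 .$$
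Fix a small $\eta>0$. On the region $\sum k_r\le-\eta$, the left side is an analytic $O(H^{-3/4})$ perturbation of the isoenergetically nondegenerate Hamiltonian $|k|^2/2$. By the isoenergetic KAM theorem [17], the measure not covered by invariant tori in this part of the level tends to zero.

On the remaining part, the component of $k$ orthogonal to $(1,\dots,1)$ has length close to $1$. The Liouville measure of this part is therefore $O(\eta+|P|/\sqrt H)$. Letting $H\to\infty$ and then $\eta\to0$ proves (D).

## VI. CONSTANTS OF MOTION FOR $N$ PARTICLES

### A. Regular levels and two periodic orbits

At a critical point of $(P,H)$, the system translates rigidly at some speed $v$. Then $vZ=-\sum e^{-ix_r}$, so $|vZ|\le N$, and
$$H-\frac{P^2}{2N}=\frac{v|Z|^2}2-\frac{|Z|^4}{8N}\le\frac38N^{5/3}.$$
We restrict $(P,H)$ to the connected domain
$$\mathcal O=\{H>P^2/(2N)+N^{5/3}\}.$$
Over $\mathcal O$, the map $(P,H)$ is a proper submersion on each bunch submanifold, so its levels are diffeomorphic to one another.

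These levels are connected. Indeed, for $P=0$ and fixed positions, $H$ is a convex coercive function of $Z$ and the relative velocities, and it vanishes at the origin. Before dividing by translations, the level is thus a bundle of spheres over a torus.

We shall use Lyapunov's expansion for the monodromy of (5). If $a$ has period $T_0$ and mean $\langle a\rangle$, and $T_0^2\max|a|\le1$, then
$$\operatorname{trace}=2-T_0^2\langle a\rangle+O\big(T_0^4\max|a|^2\big).\tag{23}$$

Fix $n_1$ and $n_2$, and take $\alpha\in[1/4,1/2]$ and $\nu$ large in (9). Then $H\sim P^2/(2n_2)$, so $(P,H)\in\mathcal O$. We examine two periodic orbits on this level, in scaled variables.

*The crest orbit* has period $T_0\sim2\pi/\nu$ and exponents $\pm\lambda'$, with $\lambda'\to\sqrt{1-\alpha^2}$. Dividing the first bunch gives (5) with $a=-1+O(1/\nu)$, and hence exponents $\pm\lambda''$ with $\lambda''\to1$. For fixed large $\nu$, the ratio $\lambda'/\lambda''$ is continuous and nonconstant in $\alpha$. We choose $\alpha$ so that this ratio is irrational.

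Dividing the second bunch gives $a=\operatorname{Re}V$. Averaging the equation for $V$ in (8) over a period yields
$$(\nu+\alpha)\langle V\rangle=\beta+O(1/\nu).$$
By (23), the trace lies in $(0,2)$, so these multipliers have modulus one.

*The one-bunch orbit* on the same level satisfies, by (10),
$$p\sim-\nu\sqrt{\frac{\beta}{\alpha+\beta}},\qquad|W|^2\sim2\nu\big(\sqrt{\beta(\alpha+\beta)}-\beta\big).$$
The phase of $W$ turns at the rate $p+o(1)$, so the period is $O(1/\nu)$. Moreover, $\ddot p+ap=-(\alpha+\beta)$. Setting $\xi=p\psi$ and $dt'=dt/p^2$ therefore turns (5) into
$$\frac{d^2\psi}{dt'^2}+(\alpha+\beta)|p|^3\psi=0 .$$
The coefficient is positive and of order $\nu^3$, and the new period is of order $\nu^{-3}$. By (23), the monodromy is elliptic, with trace in $(0,2)$.

### B. Dividing the bunches one at a time

Choose a chain $\Sigma_2\subset\Sigma_3\subset\dots\subset\Sigma_N$, where $\Sigma_k$ is a $k$-bunch submanifold over $\mathcal O$, taken modulo translations. We show by induction that every analytic integral on $\Sigma_k$ is constant on each level.

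For $k=2$, this holds on an open set of levels, by (C) and the second fact of Sec. II. It extends to all levels by analyticity.

Assume the claim for $\Sigma_k$. Let $\Sigma_{k+1}$ arise by dividing a bunch of $n_1$ particles, and let $F$ be an analytic integral on $\Sigma_{k+1}$. After subtracting an analytic function of $(P,H)$, we may assume that $F=0$ on $\Sigma_k$.

Suppose that $F\not\equiv0$. Its lowest nonzero Taylor term in $(\xi,\dot\xi)$ is a binary form of some degree $\ell\ge1$,
$$F_\ell=\sum_{j=0}^\ell f_j(m)\,\xi^j\dot\xi^{\,\ell-j},\qquad m\in\Sigma_k .$$
This form is conserved by the flow on $\Sigma_k$ combined with (5).

*Shape of the leading term.* Merge all the other bunches into one, of size $n_2=N-n_1$, and consider the crest orbit chosen above. Let $R$ be its return map in $\Sigma_k$. The eigenvalues of $R$ are $e^{\pm\lambda'T_0}$ and numbers of modulus one. The latter come from $P$, $H$ and the divisions of the fast bunch. No product of these eigenvalues is a nonzero integer power of $\Lambda=e^{\lambda''T_0}$.

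We can therefore diagonalize the transfer matrix of (5) over $R$ by a unimodular formal power series in $m$. Indeed, removing the off-diagonal terms at each order only requires that no such product equal $\Lambda^{\pm2}$. Call the resulting coordinates $\xi_\pm$ and the diagonal entries $\Lambda(m)^{\pm1}$.

The coefficient $g_j$ of $\xi_+^j\xi_-^{\ell-j}$ in $F_\ell$ satisfies
$$g_j(R(m))\,\Lambda(m)^{2j-\ell}=g_j(m).$$
Its lowest-order term shows that $g_j=0$ unless $2j=\ell$. Thus $\ell$ is even, and formally $F_\ell=g_{\ell/2}\,(\xi_+\xi_-)^{\ell/2}$ with $g_{\ell/2}\ne0$.

The $(\ell/2)$-th powers of complex quadratic forms make up a closed algebraic cone. The polynomials defining this cone, evaluated on $F_\ell$, are analytic functions on $\Sigma_k$ with zero Taylor series at the crest orbit. They therefore vanish identically. At every point of $\Sigma_k$, we thus have
$$F_\ell=\pm Q^{\ell/2}$$
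for some real quadratic form $Q$.

*The type of $Q$ cannot change on a level.* Consider the classical $SL_2$ invariant of a binary form,
$$J=\sum_{j=0}^\ell(-1)^j\binom\ell j^{-1}f_jf_{\ell-j}.$$
It is an analytic integral on $\Sigma_k$, and it is nonzero exactly where $Q$ is nondegenerate. Its Taylor series at the crest orbit is a nonzero multiple of $g_{\ell/2}^2$. By the induction hypothesis, $J$ is then a nonzero constant on some level arbitrarily close to the chosen one.

On this connected level, $Q$ is either everywhere definite or everywhere indefinite. It cannot be definite on the crest orbit, where the monodromy of (5) is hyperbolic. It cannot be indefinite on the one-bunch orbit, because a unimodular matrix with trace in $(0,2)$ preserves no pair of real lines. This contradiction completes the induction.

For a translation-invariant analytic integral $F$ on the full phase space, we conclude that $dF\wedge dH\wedge dP$ vanishes over $\mathcal O$. By analyticity, it vanishes everywhere.

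### C. Integrals that are not translation invariant

Expand a general analytic integral in Fourier components $F^{(j)}$ with respect to translations. Each component is an integral, and $|F^{(j)}|^2$ is constant on every level over $\mathcal O$.

After one period, the crest orbit returns translated by $c=[\alpha+o(1)]T_0$. For $j\ne0$ and $\nu$ large, we have $e^{ijc}\ne1$, so $F^{(j)}$ vanishes on this orbit. It therefore vanishes on an open set of levels, and hence identically. This proves (E).

## VII. CONCLUSION

We have turned the loss of integrability observed for two particles in Ref. [6] into theorems valid for every $N\ge2$. The single wave model has no analytic constant of motion independent of energy and momentum. At every momentum, each sufficiently high energy level carries a horseshoe.

For two particles, results (B) and (C) combine into one statement. Given $\delta>0$, every level with
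$$P+\sqrt{2H}\ge\tfrac32+\delta,\qquad H\ge\delta\sqrt{|P|},\qquad\big|H-\sqrt{8|P|}\big|\ge\delta\sqrt{|P|}$$
carries a horseshoe, except possibly for $(P,H)$ in a bounded set. Indeed, where (C) does not apply we have $H<K\sqrt{1+|P|}$. The first inequality then bounds $P$ from below, and (B) covers all large $P$.

Result (D) shows that the large-scale chaos seen above $H=P^2/4$ belongs to intermediate energies. As the energy grows at fixed $P$, chaos persists but its share of phase space tends to zero.

Some questions remain open. We have not computed $K$, so we do not certify a horseshoe at the particular energies simulated in Ref. [6], although (A) applies to them. The real chaos seen near the elliptic point for $H<0$ is not covered. Finally, we do not know whether the chaotic trajectories occupy a set of positive measure.

## DATA AVAILABILITY

This work is analytical, and no data were generated.
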